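\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{theorem}
\usepackage{amsmath,amssymb}
\usepackage{times}

\theoremstyle{change}
\theorembodyfont{\slshape}
\newtheorem{thm}[subsection]{Theorem.}
\newtheorem{lem}[subsection]{Lemma.}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\bfseries Proof.}]}%
{~\hspace{\fill}~$\square$\endtrivlist}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Heights of covers of surfaces by counting simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a smooth projective complex surface $X$ fibred over a curve~$C$,
consider the finite covers of $X$ that are \'etale away from a fixed
divisor. Edixhoven, de Jong and Schepers proved that the height over
$C$ of such a cover is at most a constant times its degree, in absolute
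value. We give a short proof that needs no information on the
singularities of the cover. The cohomology of the structure sheaf is
bounded by the Betti numbers of the \'etale part of the cover, and
these are bounded by counting simplices. The divisor need not have
normal crossings, and the constant can be made explicit.
\end{abstract}

\section{Introduction}\label{sec1}

Throughout this note the following objects are fixed:
\begin{itemize}
\item a surface $X$ and a curve $C$ over~$\cc$, both smooth, projective
and connected;
\item a flat morphism $h\colon X\to C$, whose fibres may be
disconnected;
\item a reduced effective divisor $D$ on~$X$, with complement $U=X-D$.
\end{itemize}
Let $\pi\colon V\to U$ be a finite \'etale cover, connected or not. We
write $Y$ for the normalisation of $X$ in~$V$, $Y'$ for the minimal
resolution of~$Y$, and $f\colon Y'\to C$ for the morphism induced
by~$h$. Our purpose is to give a simple proof of the following result,
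which for $D$ with simple normal crossings is
\cite[Theorem~1.1]{ejs}.
\begin{thm}[Edixhoven-de Jong-Schepers]\label{main}
There exists an integer~$c$, depending only on $h\colon X\to C$
and~$D$, such that every finite \'etale cover $\pi\colon V\to U$
satisfies:
\[
|\deg\det\rR^\cdot f_*O_{Y'}|\leq c\cdot\deg(\pi)\, .
\]
\end{thm}
The integer $\deg\det\rR^\cdot f_*O_{Y'}$, the height of the cover, is
by definition $\deg\det f_*O_{Y'}-\deg\det\rR^1f_*O_{Y'}$.

Our proof uses the Riemann-Roch and Hurwitz formulas for curves, the
Hodge decomposition, Poincar\'e-Lefschetz duality and a triangulation
of~$X$. The first two reduce the problem to a bound for
$|\chi(O_{Y'})|$. The others give:
\[
|\chi(O_{Y'})|\leq\sum_p\dim\rH^p(V,\cc)\leq N\cdot\deg(\pi)\, ,
\]
where $N$ is the number of simplices of a finite complex onto which $U$
deformation retracts. All we need to know about $Y'$ is that it is a
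smooth projective compactification of $V$ to which $\pi$ extends.

The earlier proofs known to us are the three in~\cite{ejs}. The first
applies the Grothendieck-Riemann-Roch theorem and then bounds the Chern
numbers $c_1^2$ and $c_2$ of $Y'$ separately. This requires showing
that $Y$ has cyclic quotient singularities, estimating the lengths and
discrepancies of their Hirzebruch-Jung resolutions, and computing
rational intersection numbers on~$Y$. The other two
\cite[Section~4]{ejs} address the upper bound. One, due to Esnault and
Viehweg, uses semi-stable reduction and Arakelov's inequality, under
extra hypotheses on $h$ and~$D$. The other replaces the computation of
$c_1^2$ by the classification of surfaces and the
Bogomolov-Miyaoka-Yau inequality. All three start from a local
description of $Y$ above~$D$. The proof below dispenses with that
description and with the results just listed, and it yields the upper
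and lower bounds at once.

Our ingredients are classical, and what we contribute is their
combination. Lemma~\ref{rr} is the usual formula for the relative Euler
characteristic of a fibred surface. Lemma~\ref{hodge} comes from the
well-known restriction on the Hodge types of classes supported on a
divisor, cf.~\cite{gro}, and Lemma~\ref{cells} is the standard estimate
for the Betti numbers of a finite covering. We prove all three. For
abelian covers, the numbers $h^{p,0}$ of a branched cover have been
related to the cohomology of its unbranched part by Libgober
\cite[Section~5.2]{lib} and Budur~\cite{bud}. The topology of $V\to U$
already enters \cite{ejs} through the Euler number, in the estimate
for~$c_2$, and Esnault and Viehweg apply Hurwitz's formula to a general
fibre as we do. The arithmetic analogue conjectured in \cite{ejs} has
been proved by Javanpeykar~\cite{jav}; we do not discuss it here.

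The proof of Theorem~\ref{main} occupies Sections~\ref{sec2}
and~\ref{sec3}. Section~\ref{sec4} is a complement, in which we give a
closed formula for an admissible~$c$.

\section{Preliminaries}\label{sec2}

Smooth curves and surfaces are allowed to be disconnected. Singular
homology and cohomology are taken for the complex topology, with
coefficients in~$\cc$. For a space $M$ we put $b_p(M)=\dim\rH^p(M)$ and
$b(M)=\sum_pb_p(M)$. The symbol $\chi$ is reserved for Euler
characteristics of coherent sheaves.

\begin{lem}\label{rr}
Let $Z$ be a smooth projective surface, $f\colon Z\to C$ a flat
morphism and $G$ a fibre of~$f$. Then:
\[
\deg\det\rR^\cdot f_*O_Z=\chi(O_Z)-\chi(O_C)\,\chi(O_G)\, .
\]
\end{lem}
\begin{proof}
Riemann-Roch for a coherent sheaf $\mathcal F$ on~$C$, with or without
torsion, reads:
\[
\deg\det\mathcal F=\chi(\mathcal F)-\chi(O_C)\rank\mathcal F\, .
\]
Apply it to $f_*O_Z$ and to $\rR^1f_*O_Z$, and subtract. The difference
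of the Euler characteristics is $\chi(O_Z)$, by the Leray spectral
sequence. The difference of the ranks is the Euler characteristic of
the structure sheaf of the generic fibre, which equals $\chi(O_G)$ by
flatness.
\end{proof}

We recall two textbook facts about a smooth projective surface~$Z$. The
first is the Hodge decomposition $\rH^p(Z)=\bigoplus_{i+j=p}\rH^{i,j}$,
in which $\rH^{0,p}\cong\rH^p(Z,O_Z)$ and the class of any curve on $Z$
lies in~$\rH^{1,1}$ (see \cite[Sections~0.7 and~1.1]{gh}). The second
is Poincar\'e-Lefschetz duality: for a Zariski closed $E\subset Z$, cap
product with the fundamental class of $Z$ is an isomorphism
$\rH^p(Z,Z-E)\to\rH_{4-p}(E)$ (see \cite[Section~19.1]{ful}).

\begin{lem}\label{hodge}
Let $Z$ be a smooth projective surface and $W\subset Z$ a dense Zariski
open subset. Then $\dim\rH^p(Z,O_Z)\leq b_p(W)$ for $p=0,1,2$. In
particular $|\chi(O_Z)|\leq b(W)$.
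\end{lem}
\begin{proof}
Put $E=Z-W$. By duality, the cohomology sequence of the pair $(Z,W)$
gives an exact sequence:
\[
\rH_{4-p}(E)\longrightarrow\rH^p(Z)\longrightarrow\rH^p(W)\, ,
\]
whose first map sends a cycle to its Poincar\'e dual in~$Z$. The
algebraic set $E$ has dimension at most one. So the group on the left
vanishes for $p=0,1$, and for $p=2$ it is spanned by the fundamental
classes of the irreducible curves in~$E$, which map into~$\rH^{1,1}$.
In each case its image meets $\rH^{0,p}$ only in~$0$. Hence $\rH^{0,p}$
injects into~$\rH^p(W)$.
\end{proof}

For the last lemma we use the triangulation theorem: a complex
projective variety has a finite triangulation in which a given Zariski
closed subset is a subcomplex (see~\cite{hir}).

\begin{lem}\label{cells}
There is an integer $N$ such that $b(V)\leq N\cdot\deg(\pi)$ for every
finite \'etale cover $\pi\colon V\to U$.
\end{lem}
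\begin{proof}
Triangulate $X$ with $D$ as a subcomplex, and pass to the barycentric
subdivision. Let $K$ be the subcomplex formed by the closed simplices
disjoint from~$D$, and let $N$ be the number of these. A simplex that
lies neither in $D$ nor in $K$ is the join of a face in $D$ and a face
in~$K$. Sliding along the segments of these joins is a deformation
retraction of $U$ onto~$K$. As $\pi$ is a covering map, this lifts to a
deformation retraction of $V$ onto~$\pi^{-1}K$. Every simplex of $K$
has exactly $\deg(\pi)$ lifts, and these triangulate $\pi^{-1}K$. Thus
the cohomology of $V$ is that of a cochain complex of total dimension
$N\cdot\deg(\pi)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Put $d=\deg(\pi)$. The inverse image of $U$ in $Y$ is~$V$. Since $V$ is
smooth, it is unchanged by the minimal resolution, and so it is a dense
open subset of~$Y'$. Lemmas~\ref{hodge} and~\ref{cells} give:
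\[
|\chi(O_{Y'})|\leq b(V)\leq Nd\, .
\]

Next let $F=h^{-1}(t)$ and $G=f^{-1}(t)$, for a general point $t$
of~$C$. By generic smoothness both are smooth curves, and they meet $D$
and $Y'-V$ respectively in finite sets. So $G\to F$ is a finite map, of
degree $d$ over each component of~$F$, and unramified outside $F\cap
D$. The number of points of $F\cap D$ is at most the intersection
number $(D,F)$, and each of them contributes less than $d$ to the
degree $r$ of the ramification divisor. By Hurwitz's formula:
\[
\chi(O_G)=d\cdot\chi(O_F)-r/2\, ,\qquad 0\leq r\leq d\cdot(D,F)\, .
\]

Every component of $Y'$ dominates~$C$, so $f$ is flat and
Lemma~\ref{rr} applies. We obtain:
\[
|\deg\det\rR^\cdot f_*O_{Y'}|\leq
\Bigl(N+|\chi(O_C)|\cdot\bigl(|\chi(O_F)|+(D,F)\bigr)\Bigr)\cdot d\, .
\]
The point $t$ may depend on the cover, but the integers $\chi(O_F)$ and
$(D,F)$ are the same for all fibres of~$h$. The coefficient of $d$ is
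therefore independent of~$\pi$, and Theorem~\ref{main} is proved.
\hfill$\square$

\section{An explicit constant}\label{sec4}

Lemma~\ref{hodge} allows us to shrink~$V$. If we remove the bad fibres,
then cells need only be counted on curves. The resulting constant is,
like that of Esnault and Viehweg \cite[Theorem~4.1]{ejs}, a product of
a term from the base and a term from the fibre. We do not recover their
coefficients, but our bound is two-sided and needs no semi-stability.

Let $g(C)$ be the genus of~$C$. Choose a non-empty finite set $S\subset
C$ such that, over $C^\circ=C-S$, the map $h$ is smooth and $D\to C$ is
\'etale. Let $F$ be a fibre of $h$ over a point of~$C^\circ$.

\begin{thm}\label{explicit}
Theorem~\ref{main} holds with:
\[
c=\bigl(3g(C)+\#S+1\bigr)\cdot b(F-D)\, .
\]
\end{thm}
If $F$ is connected and meets~$D$, then $b(F-D)=2g(F)+(D,F)$.
\begin{proof}
Ehresmann's theorem for pairs says that a proper submersion that
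remains a submersion on a closed submanifold is a locally trivial
fibration of pairs. Hence $U\cap h^{-1}C^\circ\to C^\circ$ is a
topological fibre bundle with fibre $F-D$. A covering of the product of
a disc and $F-D$ is the product of the disc and a covering of $F-D$. So
$W=V\cap f^{-1}C^\circ$ is a fibre bundle over $C^\circ$ too, and its
fibre $\Phi$ is a covering of $F-D$ of degree $d=\deg(\pi)$.

Any smooth complex algebraic curve $M$ is homotopy equivalent to a CW
complex with exactly $b(M)$ cells. Taking $M=F-D$ and lifting cells, we
get $b(\Phi)\leq d\cdot b(F-D)$. Taking $M=C^\circ$, we see that the
cohomology of a local system of rank $m$ on $C^\circ$ has total
dimension at most $m\cdot b(C^\circ)=m\cdot(2g(C)+\#S)$.
Lemma~\ref{hodge} and the Leray spectral sequence of $W\to C^\circ$ now
give:
\[
|\chi(O_{Y'})|\leq b(W)\leq\bigl(2g(C)+\#S\bigr)\cdot b(\Phi)\, .
\]
A general fibre $G$ of $f$ is a smooth projective curve, from which
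$\Phi$ is obtained by deleting finitely many points. This lowers
neither $b_0$ nor~$b_1$, whence $|\chi(O_G)|\leq b_0(G)+b_1(G)\leq
b(\Phi)$. As $|\chi(O_C)|\leq g(C)+1$, the result follows from
Lemma~\ref{rr}.
\end{proof}

\end{document}
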